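\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theorem-intr}{Theorem}
\newtheorem{corollary-intr}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\vskip 0.1in\noindent{\bf Step #1.}\quad}

\begin{document}

\begin{center}
\rule{15cm}{1.5pt}\vspace{.4cm}

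{\bf\Large On the second term in the asymptotics of\\[2pt] $p$-superharmonic functions at singularities}

\vspace{.3cm}
\rule{15cm}{1.5pt}
\end{center}

\title{}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Ma, Qing and Zhong proved that at any point a $p$-superharmonic function $u$, $1<p\le n$, behaves like a multiple $mG_p$ of the fundamental solution, away from a thin set. We determine the remainder $u-mG_p$. It is bounded above and below at every point by one explicit potential, with constants independent of $m$. For $m>0$ we obtain a two-term expansion with no further hypothesis on the Riesz measure. The second term is a constant if $G_p$ is integrable against the measure off the singular point. Otherwise it is the potential of that measure for the linearization of the $p$-Laplacian at $mG_p$. In the first case we characterize the exceptional sets by a test of Wiener type, and in the second we find their optimal order of thinness.
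\end{abstract}

\maketitle

\section{Introduction}

This paper is about the error term in the asymptotic formula for a $p$-superharmonic function at a singular point. Let $n\ge2$ and $p\in(1,n]$. Let $u$ be $p$-superharmonic in a domain $\Omega\subset\R^n$ that contains the origin, with Riesz measure $\mu=-\Delta_pu$. We put
$$
a=\mu(\{0\}),\qquad \nu=\mu-a\delta_0,\qquad \beta=\frac{n-p}{p-1},\qquad
G_p(x)=\begin{cases}|x|^{-\beta},&p<n,\\ -\log|x|,&p=n,\end{cases}
$$
and define $m\ge0$ by $-\Delta_p(mG_p)=a\delta_0$. The main theorem of Liu, Ma, Qing and Zhong \cite[Theorem 4]{LMQZ}, which extends \cite{AH73,MQ21}, says that
\begin{equation}\label{LMQZ}
u(x)=(m+o(1))\,G_p(x)\ \text{ as } x\to0,\ x\notin E,\qquad\text{and}\qquad u\ge mG_p-c_0\ \text{ near }0,
\end{equation}
for a constant $c_0$ and a set $E$ that is $p$-thin for the singular behavior. To recall this notion, let
$$
r_i=2^{-i},\qquad \omega_i=\{r_i/2<|x|\le r_i\},\qquad \Omega_i=\{r_i/4<|x|<2r_i\}.
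$$
For $q\in(1,n]$, a set $E$ is $q$-thin for the singular behavior, or \emph{$q$-thin} for short, if
\begin{equation}\label{qthin}
\sum_{i\ge1}G_q(r_i)^{q-1}\capa_q(E\cap\omega_i,\Omega_i)<\infty .
\end{equation}
Our subject is the remainder
$$
v=u-mG_p,\qquad v(0):=\liminf_{x\to0}v(x).
$$

More than \eqref{LMQZ} is known for isolated singularities of solutions. When $\nu=0$, Kichenassamy and V\'eron \cite{KV86} proved that $v$ is bounded, and Agostiniani and Borghini \cite{AB26} show that it is H\"older continuous at the pole (see also \cite[Lemma 2.4]{WYZ26}). Garofalo \cite{Ga26} has extended the boundedness to Carnot groups. Angeloni and Esposito \cite{AE22} study $v$ for the Green function of $-\Delta_pu-\lambda u^{p-1}$. For a general measure $u$ may be infinite on a dense set, so the regularity theory for solutions is not available. For $p\ne2$ we have not found a description of the remainder in this generality in the literature.

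\subsection{On the size of the remainder}
The Wolff potential is
$$
W^\nu_{1,p}(x,r)=\int_0^r\Big(\frac{\nu(B(x,t))}{t^{n-1}}\Big)^{\frac1{p-1}}dt .
$$
The potential that governs the remainder also takes the field of the pole into account:
\begin{equation}\label{W}
\cW^\nu(x,r)=\int_0^r\left[\Big(\frac{a}{(|x|+t)^{n-1}}+\frac{\nu(B(x,t))}{t^{n-1}}\Big)^{\frac1{p-1}}-\Big(\frac{a}{(|x|+t)^{n-1}}\Big)^{\frac1{p-1}}\right]dt .
\end{equation}

\begin{theorem-intr}\label{T1}
There is a constant $C_0=C_0(n,p)$ such that, whenever $v\ge0$ in a ball $B(x,3r)\subset\Omega$,
\begin{equation}\label{twosided}
C_0^{-1}\,\cW^\nu(x,r)\le v(x)\le C_0\Big(\inf_{B(x,r)}v+\cW^\nu(x,2r)\Big).
\end{equation}
\end{theorem-intr}

The ball may contain the origin, and $x=0$ is allowed. By \eqref{LMQZ}, the sign condition holds locally after adding a constant to $u$. Thus the error $o(G_p)$ in \eqref{LMQZ} is replaced by its exact order of magnitude, with no exceptional set. For $a=0$, \eqref{twosided} is the estimate of Kilpel\"ainen and Mal\'y \cite[Theorem 1.6]{KM94}. For $a>0$ their estimate determines $u$ only up to a multiple of $G_p$.

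\subsection{On the second term and the exceptional sets}
Now let $m>0$. The second term depends on whether
\begin{equation}\label{dini}
\int_{B(0,R)}G_p\,d\nu<\infty\quad\text{for small }R>0 .
\end{equation}
This condition is linear in $\nu$ for every $p$. To describe the exceptional sets we use the capacity
\begin{equation}\label{cap}
\cC_m(E,U)=\inf\int_U\big(m|\nabla G_p|+|\nabla\phi|\big)^{p-2}|\nabla\phi|^2\,dx,
\end{equation}
where $U$ is an annulus about the origin, $E\Subset U$, and $\phi\in W_0^{1,p}(U)$ satisfies $\phi\ge1$ a.e.\ in a neighborhood of $E$. Then $\cC_0=\capa_p$, and $\cC_m$ is comparable to $\cC_1$ for each $m>0$. We say that $E$ is \emph{thin for the remainder} if
\begin{equation}\label{rthin}
\sum_{i\ge1}G_p(r_i)\,\cC_1(E\cap\omega_i,\Omega_i)<\infty .
\end{equation}
For $p=2$ this is Wiener's test. In general it differs both from \eqref{qthin} and from the Wiener criterion of \cite{KM94} (see Remark \ref{Rballs}).

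\begin{theorem-intr}\label{T2}
Let $m>0$. Then $v(0)<\infty$ if and only if \eqref{dini} holds. In that case there is a set $E$, thin for the remainder, such that
$$
u(x)=mG_p(x)+v(0)+o(1)\quad\text{as }x\to0,\ x\notin E .
$$
Conversely, let $m>0$ and a set $E$ that is thin for the remainder be given. Then there is a $p$-superharmonic function with this value of $m$ for which $v(0)<\infty$, while $v(x)\to\infty$ as $x\to0$ in $E$.
\end{theorem-intr}

The two halves of Theorem \ref{T2} give the Cartan property for \eqref{rthin}.

\begin{corollary-intr}
A set $E$ with $0\in\bar E\setminus E$ is thin for the remainder if and only if there is a $p$-superharmonic function $u$ near the origin, with $m>0$, such that
$$
\liminf_{x\to0,\ x\in E}(u-mG_p)>\liminf_{x\to0}\,(u-mG_p).
$$
\end{corollary-intr}

When \eqref{dini} fails, $v$ tends to $+\infty$. Its exact asymptotics are given by the linearization of $\Delta_p$ at $mG_p$,
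\begin{equation}\label{L}
Lw=\dv\Big(|m\nabla G_p|^{p-2}\Big(\nabla w+(p-2)\frac{x\cdot\nabla w}{|x|^2}\,x\Big)\Big).
\end{equation}
A \emph{linear potential} of $\nu$ is a nonnegative $L$-superharmonic function $w$ in a neighborhood of the origin with $-Lw=\nu$. Such functions always exist (see Section \ref{Slinear}).

\begin{theorem-intr}\label{T3}
Let $m>0$ and $p\ne2$. Suppose that \eqref{dini} fails, and let $w$ be a linear potential of $\nu$. Then $w(x)\to\infty$ as $x\to0$, and
\begin{equation}\label{second}
u(x)=mG_p(x)+(1+o(1))\,w(x)\quad\text{as }x\to0,\ x\notin E,
\end{equation}
for a $q$-thin set $E$. Here one may take
$$
q=p\ \text{ if } p<2;\qquad \text{any } q\in(1,2)\ \text{ if }2<p<n;\qquad q=2\ \text{ if }p=n\ge3 .
$$
\end{theorem-intr}

For $p=2$ the difference $v-w$ is harmonic, and there is nothing to prove. One would like \eqref{second} to hold outside a $p$-thin set, as \eqref{LMQZ} does. Theorem \ref{T3} gives this for $p<2$. For $p>2$ it is false, and in all three cases the theorem is optimal on the scale \eqref{qthin}.

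\begin{theorem-intr}\label{T4}
There are functions $u$ and $w$ as in Theorem \ref{T3} with the following properties.
\begin{enumerate}
\item If $p<2$, then $v/w\to\infty$ along any prescribed $p$-thin set.
\item If $2<p<n$, then \eqref{second} fails for every $q$-thin set $E$ with $2\le q\le n$.
\item If $p=n\ge3$, then \eqref{second} fails for every $q$-thin set $E$ with $2<q\le n$.
\end{enumerate}
\end{theorem-intr}

So for $p<2$ the exceptional sets in \eqref{second} are exactly the $p$-thin sets. For $p>2$ we obtain the best exponent, but not a characterization. As an application we show in Section \ref{Sapp} that the regular part of the Green function of $-\Delta_pu-\lambda u^{p-1}$, with $\lambda>0$ and $p<n$, has a finite limit at the pole exactly when $n<p^2$.

\subsection{Organization}
In Section \ref{S2} we prove Theorems \ref{T1} and \ref{T2}. Away from the pole, $v$ solves an equation with Orlicz growth given by a shifted function as in \cite{DE08}. On balls far from the pole, \eqref{twosided} is therefore an instance of the potential estimates of \cite{Ma03,CGZ24}. What is new is the estimate on balls that reach the pole, where the shift is unbounded. We use Poisson modifications on shells, an idea of Trudinger and Wang \cite{TW02} (see also \cite{KK10}), and choose the shells to avoid the pole. The passage from potential estimates to thin sets follows \cite{LMQZ}. In Section \ref{S3} we linearize the equation one scale at a time to prove Theorem \ref{T3}. We then prove Theorem \ref{T4} and give the application.

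\section{On the remainder and its potential}\label{S2}

In this section $C$ and $c$ are positive constants that depend only on $n$ and $p$ unless we say otherwise, and $X\approx Y$ means $cY\le X\le CY$. For a ball $B$, $\lambda B$ is the concentric ball with $\lambda$ times the radius.

\subsection{Definitions and basic facts}
Let $A(\xi)=|\xi|^{p-2}\xi$. We use the standard theory of \cite[Chapters 3 and 7]{HKM}, in particular the comparison principle, the obstacle problem and the Poisson modification. Locally bounded $p$-superharmonic functions are supersolutions in $W^{1,p}_{\rm loc}$, and we identify supersolutions with their $p$-superharmonic representatives. For an unbounded $p$-superharmonic function the gradient is defined by truncation, and $A(\nabla u)\in L^1_{\rm loc}$. Every finite nonnegative measure on a ball is the Riesz measure of a nonnegative $p$-superharmonic function \cite[Theorem 2.4]{KM92}.

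Fix $a\ge0$, and let $h=mG_p$ satisfy $-\Delta_ph=a\delta_0$. It is convenient to allow a little more than in the introduction.

\begin{definition}
A \emph{remainder} in an open set $D$ is a function $v=u-h$, where $u$ is $p$-superharmonic in $D$ and $\nu:=-\Delta_pu-a\delta_0\ge0$ in $D$. If $0\in D$, we set $v(0)=\liminf_{x\to0}v(x)$. The cases $\nu(\{0\})>0$ and $0\notin D$ are permitted. We call $v$ a \emph{solution} in an open set not containing $0$ if $u$ is $p$-harmonic there.
\end{definition}

A remainder is lower semicontinuous, and it is locally bounded below by \eqref{LMQZ}. It stays a remainder when a constant is added. With $\cB(y,\xi)=A(\nabla h(y)+\xi)-A(\nabla h(y))$, it satisfies
\begin{equation}\label{eq}
\int\cB(y,\nabla v)\cdot\nabla\eta\,dy=\int\eta\,d\nu\qquad\text{for }\eta\in C_0^\infty(D).
\end{equation}
We usually omit the variable $y$ in $\cB$. For $b,t\ge0$ let
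$$
g_b(t)=(b+t)^{p-1}-b^{p-1},\qquad \Phi_b(t)=(b+t)^{p-2}t^2\approx t\,g_b(t).
$$
The function $\Phi_b$ is convex. With $p_-=\min\{1,p-1\}$ and $p_+=\max\{1,p-1\}$ we have $p_-\le tg_b'(t)/g_b(t)\le p_+$. Hence
\begin{equation}\label{doubling}
\lambda^{p_-}g_b(t)\le g_b(\lambda t)\le\lambda^{p_+}g_b(t)\qquad\text{for }\lambda\ge1 .
\end{equation}
If $b\approx b'$, then $g_b\approx g_{b'}$ and $g_b^{-1}\approx g_{b'}^{-1}$. Since $g_b$ is increasing,
\begin{equation}\label{young}
g_b(t)\,s\le\eps\,g_b(t)\,t+g_b(s/\eps)\,s\qquad\text{for }s,t\ge0,\ \eps>0 .
\end{equation}
Put $b(\rho)=(a\rho^{1-n})^{1/(p-1)}$, so that $|\nabla h(y)|\approx b(|y|)$. The usual inequalities for $A$ give
\begin{equation}\label{structure}
\cB(y,\xi)\cdot\xi\approx\Phi_{b(|y|)}(|\xi|),\qquad |\cB(y,\xi)|\le C\,g_{b(|y|)}(|\xi|).
\end{equation}
The integrand in \eqref{W} is
$$
\psi(x,t)=g_{b(|x|+t)}^{-1}\big(t^{1-n}\nu(B(x,t))\big).
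$$
By \eqref{doubling},
\begin{equation}\label{psi}
\psi(x,s)\le C\psi(x,t)\ \text{ for } t/2\le s\le t,\qquad \cW^{K\nu}\ge K^{1/p_+}\,\cW^\nu\ \text{ for }K\ge1 .
\end{equation}

From the theory of Orlicz growth we need only the Harnack inequality.

\begin{theorem}[{\cite[Section 1]{Lie91}}]\label{harnack}
Let $g\in C^1(0,\infty)$ be positive, with $p_-\le tg'(t)/g(t)\le p_+$. Let $\cB$ be a Carath\'eodory field on a ball $2B$ with $\cB(y,\xi)\cdot\xi\ge\Lambda^{-1}|\xi|g(|\xi|)$ and $|\cB(y,\xi)|\le\Lambda g(|\xi|)$. Then every bounded nonnegative weak solution of $\dv\cB(y,\nabla v)=0$ in $2B$ satisfies $\sup_Bv\le C\inf_Bv$, where $C=C(n,p_-,p_+,\Lambda)$.
\end{theorem}

By \eqref{structure}, this applies to our solutions on any ball on which $|y|$ is comparable to a constant. The Harnack constant does not depend on $a$.

The following device takes care of the pole. Call a remainder \emph{strict} if $a=0$, or $0\notin D$, or $v(0)=\infty$. In the last case each truncation $\min\{v,N\}=\min\{u,h+N\}-h$ is constant near the origin. So for every strict remainder we have $\min\{v,N\}\in W^{1,p}_{\rm loc}(D)$ and
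\begin{equation}\label{super}
\int\cB(\nabla\min\{v,N\})\cdot\nabla\phi\,dy\ge0\quad\text{for all compactly supported }0\le\phi\in W^{1,p}(D).
\end{equation}
If $v$ is any remainder, $B\Subset D$ is a ball and $0<\eps<1$, then
\begin{equation}\label{perturb}
v_\eps=v+\eps\big(h-\inf_Bh\big)
\end{equation}
is a strict remainder for the parameter $a_\eps=(1-\eps)^{p-1}a$. Its measure is $\nu+(a-a_\eps)\delta_0$, and $v_\eps\ge v$ on $\bar B$. Apply the comparison principle to $v_\eps$ in $B$, with a small ball about the origin removed if $v_\eps(0)=\infty$, and let $\eps\to0$. This gives the minimum principle
\begin{equation}\label{min}
v\ge\min_{\partial B}v\quad\text{in }B .
\end{equation}

We also need a lower bound for the energy.

\begin{lemma}\label{tube}
Let $|z|\ge r/8$, $0<\theta\le1$ and $k>0$. Suppose that $f\in W^{1,p}(\R^n)$ equals $k$ on $B(z,\theta r)$ and vanishes outside $B(z,4r)$. Then
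$$
\int\cB(\nabla f)\cdot\nabla f\,dy\ge c\,\theta^{n-1}k\,r^{n-1}g_{b(|z|)}(k/r).
$$
\end{lemma}

\begin{proof}
Consider the cylinder $T=\{z+y'+sz/|z|:\ y'\perp z,\ |y'|<\theta r/2,\ 0<s<5r\}$. On $T$ we have $|y|\approx|z|$. Integration along the lines parallel to the axis shows that the mean of $|\nabla f|$ over $T$ is at least $k/(5r)$. Now use \eqref{structure} and Jensen's inequality.
\end{proof}

\subsection{Estimates away from the pole}

\begin{lemma}\label{local}
Let $B=B(z,r)$ with $|z|\ge20r$, and let $v\ge0$ be a remainder in $10B$. Put $g=g_{b(|z|)}$ and $\Phi=\Phi_{b(|z|)}$, and let $\ell>\inf_Bv$. Then, for $k>0$ and $K\ge0$,
\begin{align}
\int_{B\cap\{v<k\}}\Phi(|\nabla v|)\,dy&\le C\,k\,r^{n-1}g(\ell/r),\label{l1}\\
|B\cap\{v\ge k\}|&\le C\,r^n\Big(\frac{g(\ell/r)}{g(k/r)}\Big)^{\frac n{n-1}},\label{l2}\\
\int_{B\cap\{v\ge K\ell\}}g(|\nabla v|)\,dy&\le C\,(1+K)^{-\eps_0}\,r^ng(\ell/r),\label{l3}
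\end{align}
where $\eps_0=p_-/((n-1)(1+p_+))$.
\end{lemma}

\begin{proof}
Take $\zeta\in C_0^\infty(2B)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B$. Let $f$ minimize $\int_{8B}|\nabla(h+f)|^p$ among all $f\in W_0^{1,p}(8B)$ with $f\ge\zeta\min\{v,k\}$. Then $f$ is a remainder in $8B$, and $0\le f\le\min\{v,k\}$ by \cite[Lemma 3.22]{HKM}. In particular $f=\min\{v,k\}$ on $B$. Moreover $f$ is a solution in $8B\setminus2\bar B$, because a $p$-harmonic replacement of $h+f$ there stays above $h$.

By Theorem \ref{harnack} and \eqref{min}, we have $f\le C\min_{\partial(4B)}f\le C\ell$ on $6B\setminus3B$. Test the equation with $\chi^{1+p_+}f$, where $\chi$ is a cutoff supported in this shell and equal to $1$ on $5B\setminus4B$. Using \eqref{doubling} and \eqref{young} we obtain
$$
\int_{5B\setminus4B}\Phi(|\nabla f|)\le Cr^n\Phi(\ell/r),\qquad\text{and hence}\qquad\int_{5B\setminus4B}g(|\nabla f|)\le Cr^ng(\ell/r).
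$$
Let $\eta\in C_0^\infty(5B)$ be a standard cutoff with $\eta=1$ on $4B$. The function $(1-\eta)f$ is a test function in the region where $f$ is a solution, and $\eta(k-f)\ge0$. Therefore
\begin{equation}\label{fenergy}
c\int\Phi(|\nabla f|)\le\int\cB(\nabla f)\cdot\nabla(\eta f)\le k\int\cB(\nabla f)\cdot\nabla\eta\le Ckr^{n-1}g(\ell/r).
\end{equation}
This proves \eqref{l1}.

Jensen's inequality along lines gives $\int\Phi(f/r)\le C\int\Phi(|\nabla f|)$. By \eqref{young},
$$
r\,|\nabla\Phi(f/r)|\le C\Phi(f/r)+C\Phi(|\nabla f|).
$$
So the Sobolev inequality for $\Phi(f/r)\in W_0^{1,1}(8B)$ and \eqref{fenergy} yield
$$
\Phi(k/r)\,|B\cap\{v\ge k\}|^{\frac{n-1}n}\le Ckr^{n-2}g(\ell/r).
$$
This is \eqref{l2}.

For \eqref{l3} we split into levels, as in \cite{BG89}, and use $g(t)\le g(\lambda)+tg(t)/\lambda$. Let $j\ge0$ and $\lambda=2^{(1+\eps_0)j}\ell/r$. By \eqref{l1}, \eqref{l2} and \eqref{doubling},
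$$
\int_{B\cap\{2^j\ell\le v<2^{j+1}\ell\}}g(|\nabla v|)\le Cr^ng(\ell/r)\Big(2^{j\eps_0p_+-\frac{jp_-}{n-1}}+2^{-j\eps_0}\Big)\le C\,2^{-j\eps_0}r^ng(\ell/r).
$$
On $B\cap\{v<\ell\}$ take $\lambda=\ell/r$. Summation over the levels finishes the proof.
\end{proof}

\subsection{The two-sided estimate}
We prove Theorem \ref{T1} in the following form.

\begin{theorem}\label{T1gen}
Let $a\ge0$, and let $v\ge0$ be a remainder in $B(x,3r)$. Then \eqref{twosided} holds with $C_0=C_0(n,p)$.
\end{theorem}

\begin{proof}
\step1 We choose shells about $x$ that avoid the pole. Let $t_j=2^{-j}r$ for $j\ge0$. Put $\rho_j=\frac54t_j$ if $|x|\ge\frac32t_j$, and $\rho_j=\frac74t_j$ otherwise. The sphere $\Sigma_j=\partial B(x,\rho_j)$ has distance at least $t_j/4$ from the origin. The shells
$$
U_j=\{y:\dist(y,\Sigma_j)<t_j/8\}\subset\{y:\tfrac98t_j<|y-x|<\tfrac{15}8t_j\}
$$
have disjoint closures, and $|y|\approx|x|+t_j$ on $U_j$.

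Let $\mathcal F_j$ be the family of balls $B(z,t_j/100)$ with $z\in\Sigma_j$. Each $B\in\mathcal F_j$ is admissible in Lemma \ref{local}, and $10B\subset U_j$. Since $n\ge2$, any two of these balls are joined by a chain of at most $C$ of them, in which consecutive balls share at least half of their volume. Let $\eta_j\in C_0^\infty(B(x,\rho_j+t_j/200))$ satisfy $0\le\eta_j\le1$, $\eta_j=1$ on $B(x,\rho_j)$ and $|\nabla\eta_j|\le C/t_j$. The support of $\nabla\eta_j$ is covered by at most $C$ balls of $\mathcal F_j$.

\step2 We prove the lower bound. Let $\ell_j=\inf_{B(x,t_j)}v$, with $t_{-1}=2r$, and consider $v-\ell_{j-1}$, which is nonnegative in $B(x,2t_j)$. By \eqref{min}, its infimum over some ball of $\mathcal F_j$ is at most $\ell_j-\ell_{j-1}$. By \eqref{l2}, its infima over consecutive balls of a chain are comparable. So its infimum over every ball of $\mathcal F_j$ is at most $C(\ell_j-\ell_{j-1})$. Now \eqref{eq} and \eqref{l3} with $K=0$ give
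$$
\nu(B(x,t_j))\le\int\cB(\nabla v)\cdot\nabla\eta_j\le C\,t_j^{n-1}\,g_{b(|x|+t_j)}\Big(\frac{\ell_j-\ell_{j-1}}{t_j}\Big).
$$
That is, $t_j\psi(x,t_j)\le C(\ell_j-\ell_{j-1})$. Summing over $j$ and using \eqref{psi}, we get $\cW^\nu(x,r)\le Cv(x)$.

\step3 For the upper bound it is enough to prove that, for every $J\ge1$,
\begin{equation}\label{truncated}
\inf_{B(x,2t_J)}v\le C\inf_{B(x,r)}v+C\sum_{j=0}^{J-1}t_j\,\psi\big(x,\tfrac{19}{10}t_j\big).
\end{equation}
Indeed, the left side tends to $v(x)$ by lower semicontinuity, and the sum is at most $C\cW^\nu(x,2r)$ by \eqref{psi}. For fixed $J$, the inequality \eqref{truncated} for the functions $v_\eps$ of \eqref{perturb}, with $B=B(x,2r)$, implies it for $v$ as $\eps\to0$. So we may assume that $v$ is strict.

Let $\tilde u$ be the Poisson modification of $u$ in $U_0\cup\dots\cup U_J$. Then $\tilde v=\tilde u-h$ is a strict remainder. It is a solution in these shells and equals $v$ outside their closures. We have $\tilde v\le v$, and $\tilde v\ge0$ by \eqref{min}. Let $\tilde\nu$ be its measure. Using \eqref{eq} for $v$ and $\tilde v$, with a cutoff whose gradient is supported in $\{\frac{15}8t_j<|y-x|<\frac{19}{10}t_j\}$, we see that
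\begin{equation}\label{mass}
\int\eta_j\,d\tilde\nu\le\nu\big(B(x,\tfrac{19}{10}t_j)\big).
\end{equation}
Let $\underline v_j$ and $\overline v_j$ be the minimum and the maximum of $\tilde v$ on $\Sigma_j$. By \eqref{min}, $\tilde v\ge\underline v_j$ in $B(x,\rho_j)$. Together with Harnack's inequality along $\Sigma_0$, this gives the first of the inequalities
\begin{equation}\label{ends}
\overline v_0\le C\inf_{B(x,r)}v,\qquad \inf_{B(x,2t_J)}v\le\underline v_J .
\end{equation}
The second follows from \eqref{min} on $B(x,\frac{19}{10}t_J)$, on whose boundary $\tilde v=v$.

\step4 Fix $j<J$. Harnack's inequality along $\Sigma_{j+1}$ shows that
$$
0\le\tilde v-\underline v_j\le C(\underline v_{j+1}-\underline v_j)
$$
on every ball of $\mathcal F_{j+1}$. It also gives geometric decay of the oscillation on concentric balls. Let $z\in\Sigma_{j+1}$ be a point where $\tilde v(z)=\overline v_{j+1}$. Then for some $\theta=\theta(n,p)>0$,
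$$
\tilde v\ge\overline v_{j+1}-\tfrac12(\underline v_{j+1}-\underline v_j)\quad\text{on }B(z,\theta t_j)\subset U_{j+1}.
$$
We claim that
\begin{equation}\label{claim}
k:=\overline v_{j+1}-\overline v_j-\tfrac12(\underline v_{j+1}-\underline v_j)\le C\,t_j\,\psi\big(x,\tfrac{19}{10}t_j\big).
\end{equation}
Suppose that $k>0$. Let $f=\min\{(\tilde v-\overline v_j)_+,k\}$ in $B(x,\rho_j)$, and $f=0$ elsewhere. Since $\tilde v$ is strict, is continuous near $\Sigma_j$ and is at most $\overline v_j$ on $\Sigma_j$, we have $f\in W^{1,p}(\R^n)$. Also $f=k$ on $B(z,\theta t_j)$. Apply \eqref{super} to $\tilde v$ with $\phi=k\eta_j-f$, taking $N$ larger than $\overline v_j+k$ and than the maximum of $\tilde v$ on the support of $\nabla\eta_j$. With Lemma \ref{tube} and \eqref{mass} this gives
$$
c\,k\,t_j^{n-1}g_{b(|x|+t_j)}(k/t_j)\le\int\cB(\nabla f)\cdot\nabla f\le k\int\cB(\nabla\tilde v)\cdot\nabla\eta_j\le k\,\nu\big(B(x,\tfrac{19}{10}t_j)\big).
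$$
This proves \eqref{claim}. Summing over $j<J$, we find
$$
\overline v_J\le\overline v_0+\tfrac12\underline v_J+C\sum_{j<J}t_j\,\psi\big(x,\tfrac{19}{10}t_j\big).
$$
Since $\underline v_J\le\overline v_J<\infty$, the middle term can be absorbed, and \eqref{ends} gives \eqref{truncated}.
\end{proof}

\subsection{Thinness for the remainder}
Let $\omega_i'=\{r_i/2<|x|<3r_i/2\}$ and $s_i=r_i/16$. Then $\omega_i\subset\omega_i'$, and $B(x,3s_i)\subset\Omega_i$ for $x$ in the closure of $\omega_i'$. We write $\|\sigma\|$ for the total mass of a measure $\sigma$. The next lemma includes the classical case $m=0$, where $\cC_0=\capa_p$ and $\cW^\sigma=W^\sigma_{1,p}$.

\begin{lemma}\label{caplemma}
Let $m\ge0$.
\begin{enumerate}
\item For every finite measure $\sigma\ge0$,
$$\cC_m\big(\{x\in\omega_i':\cW^\sigma(x,s_i)>C_0\},\Omega_i\big)\le C\sigma(\Omega_i).$$
\item For every open set $O\subset\omega_i'$ there is a measure $\sigma\ge0$ on $\bar O$ such that
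$$
\|\sigma\|\le C\,\cC_m(O,\Omega_i),\qquad \cW^\sigma(\cdot,s_i)\le C_0\ \text{ on }\bar O,\qquad \cW^\sigma(\cdot,4r_i)\ge c\ \text{ on }O .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $O$ in question is open by Fatou's lemma. We may restrict $\sigma$ to the $s_i$-neighborhood of $\omega_i'$. Let $\sigma_k\to\sigma$ be mollifications supported in $\Omega_i$, and let $f_k\in W_0^{1,p}(\Omega_i)$ solve $-\Delta_p(h+f_k)=\sigma_k$. Then $f_k$ is a nonnegative remainder in $\Omega_i$, and $\phi_k=\min\{f_k,1\}$ satisfies
$$
\int\cB(\nabla\phi_k)\cdot\nabla\phi_k=\int\phi_k\,d\sigma_k\le\sigma(\Omega_i).
$$
For $x\in O$, Theorem \ref{T1gen} and Fatou's lemma give $\liminf_kf_k(x)>1$. So a weak limit of the $\phi_k$ in $W_0^{1,p}(\Omega_i)$ equals $1$ a.e.\ on $O$. The functional in \eqref{cap} is convex, hence weakly lower semicontinuous, and (1) follows from \eqref{structure}.

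(2) Let $f$ minimize $\int_{\Omega_i}|\nabla(h+f)|^p$ among all $f\in W_0^{1,p}(\Omega_i)$ with $f\ge1$ a.e.\ on $O$. Then $f$ is a remainder, $0\le f\le1$, and $f=1$ on $O$. Its measure $\sigma$ is supported in $\bar O$. Let $\eta\in C_0^\infty(\Omega_i)$ satisfy $0\le\eta\le1$ and $\eta=1$ near $\bar O$. If $\phi\in W_0^{1,p}(\Omega_i)$ equals $1$ a.e.\ on $O$, then $f+t(\eta-\phi)$ is a competitor for every real $t$. Hence
$$
\int\cB(\nabla f)\cdot\nabla\phi=\int\cB(\nabla f)\cdot\nabla\eta=\|\sigma\| .
$$
This holds in particular for $\phi=f$. So \eqref{young} and \eqref{structure} give
$$
\|\sigma\|\le\tfrac12\|\sigma\|+C\int\Phi_{|\nabla h|}(|\nabla\phi|),
$$
which proves the first assertion. The second follows from Theorem \ref{T1gen}.

For the third, let $x\in O$ and $k=\inf_{B(x,s_i)}f$. As in \eqref{fenergy}, we have $\int\cB(\nabla f)\cdot\nabla\min\{f,k\}\le k\|\sigma\|$. By Lemma \ref{tube}, and because $\bar O\subset B(x,t)$ for $t>3r_i$,
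$$
k\le Cr_i\,g^{-1}_{b(|x|)}\big(r_i^{1-n}\|\sigma\|\big)\le C\,\cW^\sigma(x,4r_i).
$$
Theorem \ref{T1gen} now gives $1=f(x)\le C_0(k+\cW^\sigma(x,2s_i))\le C\,\cW^\sigma(x,4r_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Here constants may also depend on $a>0$ and on the mass of $\nu$ near the origin. We have $(a+s)^{1/(p-1)}-a^{1/(p-1)}\approx s$ for bounded $s\ge0$. Hence, for small $r$,
$$
\cW^\nu(0,r)\approx\int_0^r\nu(B(0,t))\,t^{-\beta-1}dt\approx\int_{B(0,r)}\big(G_p(y)-G_p(r)\big)\,d\nu(y).
$$
By Theorem \ref{T1} at $x=0$, the value $v(0)$ is finite exactly when \eqref{dini} holds.

Assume \eqref{dini}, and let $\ell(x)=\inf_{B(0,7|x|)}v$. Then $\ell(x)\to v(0)$ as $x\to0$. Apply Theorem \ref{T1} to $v-\ell(x)$ with $r=2|x|$. Since $0\in B(x,r)$, we get
\begin{equation}\label{limit}
0\le v(x)-\ell(x)\le C\Big(v(0)-\ell(x)+|x|^{-\beta}\nu(B(0,5|x|))+\cW^\nu(x,|x|/16)\Big).
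\end{equation}
The term $|x|^{-\beta}\nu(B(0,5|x|))$ tends to $0$ by \eqref{dini}. The series $\sum_iG_p(r_i)\nu(\Omega_i)$, taken over large $i$, converges. Choose $K_i\to\infty$ such that $\sum_iK_iG_p(r_i)\nu(\Omega_i)<\infty$, and put
$$
E=\bigcup_i\{x\in\omega_i:\cW^{K_i\nu}(x,s_i)>C_0\}.
$$
By Lemma \ref{caplemma}(1), $E$ satisfies \eqref{rthin}. For $x\in\omega_i\setminus E$, \eqref{psi} gives $\cW^\nu(x,|x|/16)\le C_0K_i^{-1/p_+}$. So \eqref{limit} shows that $v(x)\to v(0)$ outside $E$.

Conversely, let $E$ satisfy \eqref{rthin}. Choose open sets $O_i$ with $E\cap\omega_i\subset O_i\subset\omega_i'$, and numbers $K_i\to\infty$, such that
$$
\sum_iK_iG_p(r_i)\,\cC_m(O_i,\Omega_i)<\infty .
$$
Let $\sigma_i$ be the measure given by Lemma \ref{caplemma}(2) for $O_i$. Then $\nu=\sum_{i\ge2}K_i\sigma_i$ is finite and satisfies \eqref{dini}. Let $u$ be $p$-superharmonic in $B(0,1)$ with Riesz measure $a\delta_0+\nu$. By the first part, $v(0)<\infty$. For $x\in E\cap\omega_i$ and large $i$, Theorem \ref{T1} gives
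$$
v(x)+c_0\ge C_0^{-1}\cW^{K_i\sigma_i}(x,4r_i)\ge cK_i^{1/p_+}\to\infty. \qedhere
$$
\end{proof}

\begin{remark}\label{Rballs}
Let $n\ge3$ and $p<n$. After dilation by $1/r_i$, the $i$th term of \eqref{rthin} is comparable to the capacity for the energy $\int\Phi(|\nabla\phi|)$, where $\Phi(t)=(1+r_i^\beta t)^{p-2}t^2$. A ball of radius $\rho\in[r_i^\beta,1/8]$ has capacity comparable to $\rho^{n-2}$. The upper bound comes from a standard cutoff. For the lower bound, integrate $|\nabla\phi|\le\lambda+C\Phi(|\nabla\phi|)/\lambda$ along rays from the center, with $\lambda=\frac12\rho^{n-2}t^{1-n}$ at distance $t\ge\rho$.

Now let $E\cap\omega_i$ be a ball of radius $i^{-s}r_i/8$, where $s>0$. Then $E$ is thin for the remainder exactly when $s(n-2)>1$. It is $p$-thin exactly when $s(n-p)>1$, and it is thin in the sense of \cite{KM94} exactly when $s\beta>1$. For $p\ne2$ these three conditions are different.
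\end{remark}

\section{On the second term and applications}\label{S3}

From now on $a=\mu(\{0\})>0$, so that $\nu(\{0\})=0$. Constants may depend on $u$, $w$ and $q$, but not on the point $x$.

\subsection{The linearized operator}\label{Slinear}
The operator \eqref{L} is $Lw=\dv(DA(\nabla h)\nabla w)$. Its weight $|\nabla h|^{p-2}$ is a multiple of $|x|^{\delta}$ with $\delta=\beta+2-n>-n$. Such a weight is $2$-admissible \cite[Section 1.6 and Chapter 15]{HKM}, and its integral over $B(x,t)$ is comparable to $t^nb(|x|+t)^{p-2}$. Put
$$
\kappa(x,t)=\frac{\nu(B(x,t))}{a}\Big(\frac{|x|+t}{t}\Big)^{n-1},\qquad
\cI^\nu(x,r)=\int_0^rb(|x|+t)\,\kappa(x,t)\,dt .
$$
Then $\cI^\nu$ is comparable to the weighted Wolff potential of $\nu$ with exponent $2$. In the same notation,
\begin{equation}\label{psikappa}
\psi(x,t)=b(|x|+t)\big[(1+\kappa(x,t))^{\frac1{p-1}}-1\big].
\end{equation}
For $L$, the weighted versions of the results of \cite{KM92,KM94} read as follows.

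\begin{theorem}[{\cite{Mik96}, see also \cite[Chapter 21]{HKM}}]\label{linear}
Every finite measure $\nu\ge0$ on a ball is the Riesz measure of a nonnegative $L$-superharmonic function. If $w\ge0$ is $L$-superharmonic in $B(x,3r)$ with Riesz measure $\nu$, then
$$
C^{-1}\,\cI^\nu(x,r)\le w(x)\le C\Big(\inf_{B(x,r)}w+\cI^\nu(x,2r)\Big).
$$
\end{theorem}

Lemma \ref{local} holds for $L$-superharmonic functions with $g(t)=b(|z|)^{p-2}t$ and $\Phi(t)=tg(t)$, by the same proof. In polar coordinates,
\begin{equation}\label{polar}
Lw=c\,r^{1-n}\big[(p-1)\,\partial_r(r^{\beta+1}\partial_rw)+r^{\beta-1}\Delta_{\mathbb S^{n-1}}w\big].
\end{equation}
The radial solutions are $c_1+c_2G_p$. A spherical harmonic of degree $l\ge1$ goes with the powers $r^{\gamma_l}$ and $r^{-\beta-\gamma_l}$, where $\gamma_l>0$ solves $(p-1)\gamma_l(\gamma_l+\beta)=l(l+n-2)$. Note that $\gamma_l\ge\gamma_1=1$.

\subsection{The two-term expansion}
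Theorem \ref{T3} will follow from a pointwise estimate. Let
$$
N_q(x)=|x|^{\frac{n-q}{q-1}}\,W^\nu_{1,q}(x,|x|/16).
$$

\begin{theorem}\label{pointwise}
Let $w$ be a linear potential of $\nu$, and let $1<q\le\min\{p,2\}$. For every $\eps>0$ there is $C_\eps$ such that
$$
|v(x)-w(x)|\le\eps\,w(x)+C_\eps\big(1+|x|^{-\beta}N_q(x)\big)
$$
at all points $x\ne0$ of a fixed neighborhood of the origin where $N_q(x)<\infty$. Both $v$ and $w$ are finite at these points.
\end{theorem}

The proof has four steps. In Step 1 we bound the oscillations of $v$ and $w$ at each scale about $x$. In Steps 2 and 3 we show that $v-w$ oscillates much less at those scales where the field of the pole dominates. In Step 4 we add up the scales.

\begin{proof}
After adding a constant to $u$, fix $R_0$ such that $v,w\ge0$ on $B(0,10R_0)\Subset\Omega$, and restrict $\nu$ to this ball. Let $C_0\ge2$ serve as the constant in both Theorem \ref{T1} and Theorem \ref{linear}. Fix $\vartheta\in(1-1/C_0,1)$, and define $\alpha\in(0,1)$ by $8^{-\alpha}=\vartheta$. Let $\tau=1/(q-1)$, so that $\tau\ge\max\{1,1/(p-1)\}$. For $0<|x|<R_0/16$ and $j\ge0$ put
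$$
t_j=8^{-j}R_0,\qquad B_j=B(x,t_j),\qquad b_j=b(|x|+t_j),\qquad \kappa_j=\kappa(x,t_j),
$$
$$
e_j=t_jb_j(\kappa_j+\kappa_j^\tau),\qquad d_j=\max\Big\{\vartheta^j,\ \max_{0\le i\le j}\vartheta^{j-i}e_i\Big\}.
$$
The slowly decaying majorant $d_j$ plays a role similar to that of the record radii in \cite{DKM26}.

\step1 Let $f$ be $v$ or $w$, and let $\ell_j(f)=\inf_{B_j}f$. We claim that for each $\delta>0$ there is $C_\delta$ with the following property. For every $j\ge1$, and for all $y\in B_j$ outside a set of measure at most $\delta|B_j|$,
\begin{equation}\label{decay}
0\le f(y)-\ell_i(f)\le C_\delta\,\vartheta^{i-j}d_j\qquad(0\le i\le j).
\end{equation}

By the weak type estimate for the maximal function, outside such a set we have $|y|\ge c_\delta(|x|+t_j)$ and
$$
\nu(B(y,t))\le C_\delta(t/t_j)^n\,\nu(B_{j-1})\qquad\text{for }t\le4t_j .
$$
If $4t_{l+1}<t\le4t_l$ with $1\le l<j$, then $B(y,t)\subset B_{l-1}$ and $|y|+t\approx|x|+t_l$. So \eqref{psikappa} gives
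$$
Q_i:=\cW^\nu(y,4t_i)+\cI^\nu(y,4t_i)\le C_\delta\sum_{l=i-1}^{j-1}e_l\le C_\delta\,\vartheta^{i-j}d_j\qquad(1\le i\le j).
$$
In particular $f(y)<\infty$. Put $S_i=f(y)-\ell_i(f)$. We have $B_i\subset B(y,2t_i)$ and $B(y,6t_i)\subset B_{i-1}$. Hence Theorem \ref{T1} or Theorem \ref{linear}, applied to $f-\ell_{i-1}(f)$, gives
\begin{equation}\label{rec}
S_{i-1}\le C_0\big(\ell_i(f)-\ell_{i-1}(f)+Q_i\big)=C_0(S_{i-1}-S_i+Q_i).
\end{equation}
Since $\ell_1(f)\le\inf_{B(0,R_0/16)}f$ and $\vartheta^{-j}d_j\ge1$, the case $i=1$ shows that $S_0\le C_\delta\vartheta^{-j}d_j$. Moreover \eqref{rec} says that $S_i\le(1-1/C_0)S_{i-1}+Q_i$. As $1-1/C_0<\vartheta$, induction on $i$ proves \eqref{decay}.

\step2 Steps 2 and 3 prove the following statement.

\smallskip
\noindent$(*)$ \emph{For every $\eps>0$ there is $\delta\in(0,1)$ such that, if $j\ge1$, $t_j\le\delta$ and $d_j\le\delta t_jb_j$, then $v-w$ is within $\eps d_j$ of a constant on $B_j$, outside a set of measure at most $\eps|B_j|$.}
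\smallskip

Suppose not. Then the conclusion fails for some $\eps$ along sequences $x=x_k$ and $j=j_k\to\infty$ with $\lambda_k:=d_j/(t_jb_j)\to0$. Define
$$
v_k(y)=\frac{v(x+t_jy)-\ell_j(v)}{d_j},\qquad w_k(y)=\frac{w(x+t_jy)-\ell_j(w)}{d_j},\qquad P_k(y)=\frac{\nabla h(x+t_jy)}{b_j}.
$$
The pole is now at $y_k=-x/t_j$, and
$$
P_k(y)=-c\Big(\frac{1+|y_k|}{|y-y_k|}\Big)^{\beta+1}\frac{y-y_k}{|y-y_k|}.
$$
We pass to subsequences without further mention. Then $y_k\to y_\infty\in\R^n\cup\{\infty\}$, and $P_k\to P$ locally uniformly in $X=\R^n\setminus\{y_\infty\}$. The field $P$ is a nonzero constant if $y_\infty=\infty$. Otherwise it is a positive multiple of $\nabla G_p(\cdot-y_\infty)$. Put
$$
F_k=\lambda_k^{-1}\big[A(P_k+\lambda_k\nabla v_k)-A(P_k)\big],\qquad F_k'=DA(P_k)\nabla w_k .
$$
The functions $v$ and $w$ have the same measure $\nu$. So on any fixed ball, with the pole included, we have for large $k$
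\begin{equation}\label{samediv}
-\dv F_k=-\dv F_k'\ge0 .
\end{equation}
Use \eqref{decay} at the levels $j$ and $j-l$, together with $d_{j-l}\le\vartheta^{-l}d_j$. For each $R\ge1$ and all large $k$ we find
\begin{equation}\label{growth}
v_k\ge-CR^\alpha\ \text{ on }B(0,R),\qquad \big|B(0,R)\cap\{v_k>C_\delta R^\alpha\}\big|\le\delta\,|B(0,R)| ,
\end{equation}
and the same for $w_k$.

Let $B$ be a ball with $20\bar B\subset X$. By \eqref{growth} there are constants $C'$ and $\ell$ such that $f_k=v_k+C'$ is nonnegative on $10B$ and $\inf_Bf_k<\ell$ for large $k$. We apply Lemma \ref{local} in the original variables. Since $g_b(s)/g_b(t)\sim s/t$ when $s,t=o(b)$, the estimate \eqref{l2} becomes
\begin{equation}\label{b1}
\limsup_{k\to\infty}|B\cap\{f_k\ge K\}|\le C(n,p)\,(\ell/K)^{\frac n{n-1}}|B| .
\end{equation}
With constants that depend on $B$, the estimates \eqref{l1} and \eqref{l3} become
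\begin{equation}\label{b2}
\int_{B\cap\{f_k<K\}}(1+\lambda_k|\nabla f_k|)^{p-2}|\nabla f_k|^2\le CK,\qquad \int_{B\cap\{f_k\ge K\}}|F_k|\le C(1+K)^{-\eps_0}.
\end{equation}
Thus for each $K$ the truncations $\min\{f_k,K\}$ are bounded in $W^{1,\min\{p,2\}}(B)$. By Rellich's theorem and \eqref{b1}, the $f_k$ converge in measure to a function $f$ whose mean over $B$ is at most $C(n,p)\ell$. The truncations converge weakly to $\min\{f,K\}$.

The difference $F_k-DA(P_k)\nabla f_k$ tends to zero uniformly on $B\cap\{|\nabla f_k|\le\Lambda\}$ for each $\Lambda\ge1$. By \eqref{b2}, its $L^1$ norm on $B\cap\{f_k<K,\ |\nabla f_k|>\Lambda\}$ is at most $CK\Lambda^{-p_-}$. Hence
$$
F_k\,1_{\{f_k<K\}}\rightharpoonup DA(P)\nabla\min\{f,K\}\quad\text{weakly in }L^1(B).
$$
The second bound in \eqref{b2}, with $K=0$, shows that these limits are bounded in $L^1(B)$ uniformly in $K$. So $f\in W^{1,1}(B)$. The same bound for large $K$ then gives $F_k\rightharpoonup DA(P)\nabla f$.

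The argument applies equally to $w_k$ and $F_k'$. Covering $X$ by countably many balls, we obtain $v_\infty,w_\infty\in W^{1,1}_{\rm loc}(X)$ such that $v_k\to v_\infty$ and $w_k\to w_\infty$ locally in measure, and
\begin{equation}\label{fluxlimit}
F_k\rightharpoonup DA(P)\nabla v_\infty,\qquad F_k'\rightharpoonup DA(P)\nabla w_\infty\qquad\text{weakly in }L^1_{\rm loc}(X).
\end{equation}
For large $R$, cover $\{R<|y|<2R\}$ by balls of radius $R/50$ centered in it. For these balls \eqref{growth} allows $\ell=CR^\alpha$. Therefore
\begin{equation}\label{infinity}
R^{-n}\int_{R<|y|<2R}\big(|v_\infty|+|w_\infty|\big)\,dy\le CR^\alpha .
\end{equation}

\step3 We show that $Z=v_\infty-w_\infty$ is constant. By \eqref{samediv} and \eqref{fluxlimit}, $\dv(DA(P)\nabla Z)=0$ in $X$. This is an elliptic equation with smooth coefficients, so $Z$ is smooth in $X$. If $y_\infty=\infty$, the coefficients are constant. Then $Z$ is constant by \eqref{infinity} and Liouville's theorem, because $\alpha<1$.

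Otherwise use polar coordinates about $y_\infty$, in which the operator has the form \eqref{polar}. By \eqref{samediv}, $v_\infty$ is a supersolution in $X$. So its spherical mean $\bar v$ satisfies $(r^{\beta+1}\bar v')'\le0$, and hence $\bar v(r)\le CG_p(r)$ for small $r$. By \eqref{growth}, $v_\infty$ is bounded below near $y_\infty$. The same holds for $w_\infty$. Consequently the spherical means of $|Z|$ are $O(G_p(r))=o(r^{-\beta-1})$ as $r\to0$.

In the expansion of $Z$ in spherical harmonics, this excludes the powers $r^{-\beta-\gamma_l}$ for $l\ge1$, and \eqref{infinity} excludes the powers $r^{\gamma_l}$. Thus $Z=c_1+c_2G_p(\cdot-y_\infty)$. Let $\eta\in C_0^\infty(\R^n)$ equal $1$ near $y_\infty$. Since \eqref{samediv} holds across the pole, $\int(F_k-F_k')\cdot\nabla\eta=0$. In the limit $\int DA(P)\nabla Z\cdot\nabla\eta=0$, and so $c_2=0$.

Therefore $v_k-w_k\to c_1$ in measure on $B(0,1)$. This contradicts the choice of the sequences and proves $(*)$.

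\step4 Let $\eps<8^{-n}/2$, and take $\delta$ from $(*)$. Choose an integer $N$ with $\vartheta^N\le\eps$. Put $\delta'=8^{-N}\delta/2$ and $I=\{i:\kappa_i>\delta'\}$.

If $t_i\ge|x|/32$, then $\kappa_i\le C\nu(B(0,33t_i))$. Since $\nu(\{0\})=0$, the indices of this kind that belong to $I$ are bounded independently of $x$, and so are the corresponding $e_i$. For the other $i\in I$,
$$
e_i\le C_\eps t_ib_i\kappa_i^\tau\le C_\eps|x|^{-\beta+\frac{n-q}{q-1}}\int_{t_i}^{2t_i}\Big(\frac{\nu(B(x,t))}{t^{n-1}}\Big)^\tau dt .
$$
For $i\notin I$ we have $e_i\le2t_ib_i\kappa_i$. Using Theorem \ref{linear}, we conclude that
\begin{equation}\label{sums}
\sum_{i\in I}e_i\le C_\eps\big(1+|x|^{-\beta}N_q(x)\big),\qquad \sum_{i\notin I}e_i\le C\,\cI^\nu(x,2R_0)\le Cw(x).
\end{equation}
The second sum is also at most $2\sum_it_ib_i<\infty$. So if $N_q(x)<\infty$, then $v(x)$ and $w(x)$ are finite, and
$$
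\sum_jd_j\le C+C\sum_ie_i<\infty .
$$

For $j\ge1$ let $M_j$ be a median of $v-w$ on $B_j$. If $v-w$ takes its values in some interval on all of $B_j$ except a set of measure less than $\frac12|B_{j+1}|$, then $M_j$ and $M_{j+1}$ both lie in that interval. So \eqref{decay} with $i=j$ gives
$$
\big|M_j-\big(\ell_j(v)-\ell_j(w)\big)\big|\le Cd_j,\qquad |M_{j+1}-M_j|\le Cd_j .
$$
In particular $|M_1|\le C$, and $M_j\to v(x)-w(x)$ by the lower semicontinuity of $v$ and $w$. Call $j$ \emph{bad} if $t_j>\delta$ or $d_j>\delta t_jb_j$. For all other $j$, $(*)$ gives $|M_{j+1}-M_j|\le2\eps d_j$. Hence
\begin{equation}\label{telescope}
|v(x)-w(x)|\le C+C\eps\sum_ie_i+C\sum_{j\ \rm bad}d_j .
\end{equation}

The indices with $t_j>\delta$ or $d_j=\vartheta^j$ contribute at most $C_\eps$ to the last sum. For any other bad $j$ we have $d_j=\vartheta^{j-i}e_i$ for some $i\le j$. The terms with $j-i\ge N$ contribute at most $C\vartheta^N\sum_ie_i$. If $j-i<N$, then
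$$
e_i\ge d_j>\delta t_jb_j\ge2\delta't_ib_i ,
$$
so that $i\in I$. Altogether,
$$
\sum_{j\ \rm bad}d_j\le C_\eps+C\eps\sum_ie_i+C\sum_{i\in I}e_i .
$$
With \eqref{sums} and \eqref{telescope}, this proves the theorem with $C\eps$ in place of $\eps$, where $C$ is independent of $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Since \eqref{dini} fails, $\cI^\nu(0,r)=\infty$. So $w(0)=\infty$, and $w(x)\to\infty$ by lower semicontinuity. By Theorem \ref{pointwise}, it suffices to find a $q$-thin set outside which $|x|^{-\beta}N_q=o(w)$. Note that $q<n$ in all three cases. Apply Lemma \ref{caplemma}(1) with $m=0$, with the exponent $q$, and with a multiple of $\nu$. This gives
\begin{equation}\label{weakq}
r_i^{q-n}\capa_q\big(\{x\in\omega_i:N_q(x)>\lambda\},\Omega_i\big)\le C\lambda^{1-q}\,\nu(\Omega_i)\qquad(\lambda>0).
\end{equation}

If $p=n\ge3$, then $\beta=0$, and we take $E=\{N_2>1\}$. This set is $2$-thin by \eqref{weakq}.

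In the other two cases $q<2$, and we can fix $\theta$ with $1<\theta<1/(q-1)$. For large $i$ let $T_i=\nu(B(0,2r_i))$. These numbers are positive and decrease to $0$. Put
$$
E=\bigcup_i\{x\in\omega_i:N_q(x)>T_i^\theta\}.
$$
Then $E$ is $q$-thin by \eqref{weakq}, because $\theta(q-1)<1$ and
$$
\sum_iT_i^{-\theta(q-1)}\nu(\Omega_i)\le\sum_i\int_{T_{i+3}}^{T_i}s^{-\theta(q-1)}\,ds<\infty .
$$
For $x\in\omega_i$, the part $5|x|<t<6|x|$ of the integral $\cI^\nu$ shows that $w(x)\ge c|x|^{-\beta}T_i$. So on $\omega_i\setminus E$ we have $|x|^{-\beta}N_q\le CT_i^{\theta-1}w=o(w)$.
\end{proof}

\subsection{Optimality of the exceptional sets}

\begin{proof}[Proof of Theorem \ref{T4}]
In each case we specify a finite measure $\nu$ on $B(0,\frac12)$ for which \eqref{dini} fails, and we take any $p$-superharmonic function $u$ in $B(0,1)$ with Riesz measure $\delta_0+\nu$. Fix a small $r>0$. The parts of $\cW^\nu(x,r)$ and $\cI^\nu(x,r)$ with $t\ge|x|/16$ are at most
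\begin{equation}\label{far}
C\int_{|x|/16}^r\nu(B(0,17t))\,t^{-\beta-1}dt .
\end{equation}
With $k(s)=s^{1-n}\nu(B(x,s|x|))$, the remaining parts are comparable, respectively, to
\begin{equation}\label{near}
|x|^{-\beta}\int_0^{1/16}\big[(1+k(s))^{\frac1{p-1}}-1\big]\,ds\qquad\text{and}\qquad|x|^{-\beta}\int_0^{1/16}k(s)\,ds .
\end{equation}

(1) Let $E$ be $p$-thin. Choose open sets $O_i$ with $E\cap\omega_i\subset O_i\subset\omega_i'$ and $\sum_ir_i^{p-n}\capa_p(O_i,\Omega_i)<\infty$. Let $\sigma_i$ be given by Lemma \ref{caplemma}(2) with $m=0$. The upper bounds on its mass and on its Wolff potential imply $\sigma_i(B(y,t))\le Ct^{n-p}$ for all balls. Take
$$
\nu=\sum_{i\ge2}r_i^{p-n}\sigma_i+|y|^{\beta/2-n}\,dy .
$$
The last term makes \eqref{dini} fail. Since $p<2$, we have $\cW^\nu\ge W^\nu_{1,p}$. So Theorem \ref{T1} gives $v\ge c|x|^{-\beta}$ on $E$ near the origin.

On the other hand, \eqref{far} is $o(|x|^{-\beta})$. Also $k(s)\le Cs^{1-p}$, which is integrable, and $k(s)\to0$ for each $s$ as $x\to0$. By \eqref{near}, dominated convergence and Theorem \ref{linear}, $w=o(|x|^{-\beta})$. Hence $v/w\to\infty$ along $E$.

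(2) Let $\Pi$ be a linear subspace of dimension $n-2$, and take $\nu=|y|^{\beta/2+2-n}\,\mathcal H^{n-2}|_\Pi$. Then $\nu(B(0,t))\approx t^{\beta/2}$, so \eqref{far} is at most $C|x|^{-\beta/2}$. Moreover $k(s)\le C|x|^{\beta/2}/s$. For $p>2$ the first integrand in \eqref{near} is at most $\min\{k,k^{1/(p-1)}\}$. Hence Theorem \ref{T1} gives
$$
v(x)\le C|x|^{-\beta/2}\log(1/|x|)
$$
for all small $x\ne0$. On the cusp $\Gamma=\{\dist(x,\Pi)\le|x|^{K+1}\}$ we have $k(s)\ge c|x|^{\beta/2}/s$ for $2|x|^K\le s\le1/16$. So
$$
w(x)\ge cK|x|^{-\beta/2}\log(1/|x|)
$$
on $\Gamma$ near the origin, with $c$ independent of $K$. Fix $K$ so large that $w\ge2v$ there. Then any set $E$ in \eqref{second} contains $\Gamma\setminus\{0\}$ near the origin.

Slice by the two-dimensional planes orthogonal to $\Pi$, and use the capacity of a disc in the plane. For large $i$ this gives
$$
\capa_2(\Gamma\cap\omega_i,\Omega_i)\ge\frac{c\,r_i^{n-2}}{Ki},\qquad \capa_q(\Pi\cap\omega_i,\Omega_i)\ge c\,r_i^{n-q}\quad(2<q\le n).
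$$
Thus $\Gamma$ is not $q$-thin for any $q\in[2,n]$.

(3) Take $\nu=|y|^{2-n}(\log|y|)^{-2}\,\mathcal H^{n-2}|_\Pi$. At each small $x\in\Pi\setminus\{0\}$, $k(s)$ is comparable to a positive multiple of $1/s$. By \eqref{near}, $v(x)<\infty$ and $w(x)=\infty$. So $E$ must contain $\Pi\setminus\{0\}$ near the origin, and we have just seen that $\Pi$ is not $q$-thin for $q>2$.
\end{proof}

\begin{remark}
The error $o(w)$ in \eqref{second} cannot be replaced by $O(1)$. For radial $u$ and $w$,
$$
-v'(r)=c\,r^{-\beta-1}\big[(a+\nu(B(0,r)))^{\frac1{p-1}}-a^{\frac1{p-1}}\big],
$$
and $-w'(r)$ is the part of this expression that is linear in $\nu$. So for $p\ne2$ the difference $v-w$ is unbounded whenever $\int_0\nu(B(0,r))^2r^{-\beta-1}dr=\infty$.
\end{remark}

\subsection{Applications to isolated singularities}\label{Sapp}
If $\nu$ has a density bounded by a power of $|x|$, no exceptional set is needed.

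\begin{corollary}\label{app}
Let $m>0$ and $\nu=f\,dx$, where $0\le f\le C|x|^{-s}$ and $s<n$.
\begin{enumerate}
\item If $s<n-\beta$, then $u-mG_p$ has a finite limit at the origin.
\item If $s\ge n-\beta$ and $|x|^sf(x)\to\lambda>0$, then
$$
u(x)-mG_p(x)=(1+o(1))\,\frac{\lambda\,(\beta m)^{2-p}}{(p-1)(n-s)}\int_{|x|}^1t^{\,n-s-\beta-1}\,dt\qquad\text{as }x\to0 .
$$
\end{enumerate}
\end{corollary}

\begin{proof}
For $t\le|x|/16$ we have $\nu(B(x,t))\le C|x|^{-s}t^n$. Hence
$$
\cW^\nu(x,|x|/16)\le C|x|^{n-s-\beta},\qquad N_q(x)\le C|x|^{\frac{n-s}{q-1}}.
$$
In case (1), condition \eqref{dini} holds, and the assertion follows from \eqref{limit}.

In case (2), let $w_0$ be the function that multiplies $1+o(1)$ on the right side. By direct calculation it is a linear potential of $\lambda|x|^{-s}dx$. Let $w_\pm$ be linear potentials of $(f-\lambda|x|^{-s})_\pm\,dx$. Theorem \ref{linear} gives $w_\pm=o(w_0)$. The function $w=w_0+w_+-w_-$ solves $-Lw=\nu$, is continuous off the origin, and tends to $\infty$ at the origin. So it is a linear potential of $\nu$. Now apply Theorem \ref{pointwise} with $q<\min\{p,2\}$, for which $|x|^{-\beta}N_q=o(w_0)$.
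\end{proof}

For example, let $p<n$ and $\lambda>0$, and let $u>0$ be a Green function of the operator studied in \cite{AE22}. That is, $u\in W^{1,p}_{\rm loc}$ off the origin and
$$
-\Delta_pu=\delta_0+\lambda u^{p-1}.
$$
Then $u=O(G_p)$ by Serrin's theorem \cite{Se65}, and Theorem \ref{T1} improves this to $u/G_p\to m$. So Corollary \ref{app} applies with $s=n-p$ and with $\lambda m^{p-1}$ in place of $\lambda$. The regular part $u-mG_p$ has a finite limit at the pole if $n<p^2$. It grows logarithmically if $n=p^2$, and like $|x|^{(p^2-n)/(p-1)}$ if $n>p^2$.

\end{document}
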